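\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Cp}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\dt}{\mathrm{dt}}
\newcommand{\DT}{\mathrm{DT}}

\title{Donaldson--Thomas invariants of brane tilings in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By work of Szendr\H{o}i, Mozgovoy--Reineke and Davison, the noncommutative Donaldson--Thomas invariants of a consistent brane tiling on a torus are signed counts of dimer configurations. We prove this formula on every closed oriented surface, including the sphere, where the algebra is not 3-Calabi--Yau. We also determine exactly which brane tilings obey it. The condition is strictly weaker than consistency, already on the torus, and is equivalent to consistency for nondegenerate tilings. An example in genus two shows that the formula has no term-by-term motivic refinement.
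\end{abstract}

\section{Introduction}
A brane tiling $F$ on a surface of genus $g$ gives a quiver with potential, and hence an algebra $A_F$. Following Szendr\H{o}i \cite{Sz} and Mozgovoy and Reineke \cite{MR}, Davison \cite{Dav} drew two conclusions from a single cancellation law, called consistency. One is that $A_F$ is 3-Calabi--Yau exactly when $g>0$. The other is that, for $g=1$, the Donaldson--Thomas invariants of the moduli spaces of cyclic $A_F$-modules are given by
\begin{equation}\label{formula}
\DT_{\vv,i}=(-1)^{v_i+\langle\vv,\vv\rangle}N_D(\vv).
\end{equation}
Here $N_D(\vv)$ counts finite modifications of a dimer configuration $D$ on the universal cover. For $g\geq2$ the calculation is left open in \cite[\S8]{Dav}. The obstacle is that a torus action sees only the abelianisation of the fundamental group, so its fixed points need not be isolated.

We give the second conclusion its full range and its weakest possible hypothesis. Theorem \ref{main} says that, in any genus $g\geq0$, a formula of the shape (\ref{formula}) holds at every tile if and only if $F$ is \emph{locally consistent} (Definition \ref{lc}). Every consistent tiling is locally consistent. The converse is true for nondegenerate tilings, so for these the formula characterises consistency, but it is false in general.

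The idea is to localise repeatedly, choosing each circle action according to the support of the modules that remain. Iterated localisation is due to Weist \cite{Weist} for quivers without relations, and our induction is modelled on Howie's towers of infinite cyclic covers \cite{Howie}. The behaviour of the Behrend function under a single circle action is known from \cite{BF,LQ}. Relations between invariants of quivers and of their finite covers are studied in \cite{CMQ,ACFM}. What we add is the passage to the universal cover of an arbitrary tiling, the determination of the moduli schemes there, and the converse.

\section{Basic notions}
Our notation mostly follows \cite{Dav}. Let $M_g$ be the closed oriented surface of genus $g\geq0$, and let a tilde denote the lift to its universal cover. A \emph{brane tiling} $F$ is given by a finite bipartite graph $\Gamma\subset M_g$ whose complementary regions, the \emph{tiles}, are open discs. We require that no edge of $\tilde\Gamma$ has the same tile on both sides, as is the case for tilings by convex polygons. In particular every vertex has valence at least two.

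The dual quiver $Q$ has the tiles as vertices, and its arrows run clockwise around the black vertices of $\Gamma$. Our requirement says that $\tilde Q$ has no loops. We give $M_g$ and its covers the dual cell structure, with one \emph{face} for each vertex of the bipartite graph. The potential $W$ is the sum of the boundaries of the black faces minus the sum of those of the white faces, and $A_F$ is its Jacobi algebra. A path $u$ runs from $t(u)$ to $h(u)$, paths compose from left to right, and modules are right modules. Unless we say otherwise, paths lie in $\tilde Q$.

Deleting an arrow $a$ from its two faces leaves two \emph{broken loops} from $h(a)$ to $t(a)$, either of which is written $\omega_a^{br}$. The relations of $A_F$, or \emph{F-terms}, identify them, and $\sim$ denotes the resulting equivalence of paths. All face boundaries based at a given tile are equivalent. We write $\omega$ for any of them, and recall that $\omega u\sim u\omega$.

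Two paths are \emph{weakly equivalent} if $u\omega^n\sim v\omega^n$ for some $n$, and $F$ is \emph{consistent} if this forces $u\sim v$. Equivalently, arrows can be cancelled on either side. The next lemma comes from \cite[\S4]{MR} and \cite[\S2]{Dav}.

\begin{lem}\label{loops}
In any brane tiling, two paths $u,v$ with the same endpoints satisfy $u\omega^m\sim v\omega^n$ for some $m,n\geq0$.
\end{lem}
\begin{proof}
Inverting the central element $\omega$ turns the category of paths modulo $\sim$ into a groupoid. Setting $\omega=1$ then gives the fundamental groupoid of the simply connected space $\tilde M_g$. So the vertex groups are generated by $\omega$.
\end{proof}

A \emph{dimer configuration} for $\tilde\Gamma$ is a set $D$ of arrows of $\tilde Q$ containing exactly one arrow from each face. Write $D(u)$ for the number of steps of $u$ lying in $D$. This number is invariant under $\sim$, and $D(\omega)=1$. By Lemma \ref{loops}, if $u$ and $v$ have the same endpoints then $D(u)-D(v)$ is independent of $D$, and vanishes exactly when $u$ and $v$ are weakly equivalent.

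\begin{defn}\label{lc}
Suppose $\tilde\Gamma$ has a dimer configuration $D$. A path is \emph{shortest} if it minimises $D$ among paths with its endpoints. A shortest path $p$ is \emph{ambiguous} if it has a \emph{rival}, that is, a shortest path $p'\not\sim p$ with the same endpoints. Let $S(p)$ be the set of tiles visited by paths equivalent to $p$, and put
\[
n(F)=\inf\{|S(p)| : p\text{ ambiguous}\}\in\{1,2,\ldots,\infty\}.
\]
A tiling is \emph{locally consistent} if $\tilde\Gamma$ has a dimer configuration and $n(F)=\infty$.
\end{defn}

None of this depends on $D$. No F-term applies to a trivial path, so $n(F)=1$ if and only if some closed path of positive length avoids $D$.

Given $D$ and a tile $i_0$ of $\tilde F$, choose a shortest path $v_j$ from $i_0$ to each tile $j$, with $v_{i_0}$ trivial. The integers
\begin{equation}\label{vacuum}
D_{i_0}(a)=D(v_{t(a)})+D(a)-D(v_{h(a)})
\end{equation}
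are nonnegative and sum to $1$ around each face. They therefore define a dimer configuration $D_{i_0}$, which depends only on $i_0$. A path starting at $i_0$ is shortest if and only if it avoids $D_{i_0}$.

\begin{lem}\label{generate}
Suppose $\tilde\Gamma$ has a dimer configuration. Let $\approx$ be an equivalence relation on paths that is compatible with composition, contains $\sim$, and identifies any two shortest paths with the same endpoints. Then $\approx$ identifies weakly equivalent paths.
\end{lem}
\begin{proof}
Fix $i_0$. If $a\notin D_{i_0}$ then $v_{t(a)}a$ is shortest, so $v_{t(a)}a\approx v_{h(a)}$. If $a\in D_{i_0}$ then $v_{h(a)}\omega_a^{br}$ is shortest, so $v_{t(a)}a\approx v_{h(a)}\omega_a^{br}a\approx v_{h(a)}\omega$. By induction, every path $u$ from $i_0$ satisfies $u\approx v_{h(u)}\omega^{D_{i_0}(u)}$.
\end{proof}

\begin{lem}\label{consistent}
A tiling is consistent if and only if $\tilde\Gamma$ has a dimer configuration and no path is ambiguous. In particular, consistent tilings are locally consistent.
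\end{lem}
\begin{proof}
If a dimer configuration exists, shortest paths with the same endpoints are weakly equivalent. Together with Lemma \ref{generate}, applied to $\sim$, this gives the equivalence.

It remains to find a dimer configuration when $F$ is consistent; compare \cite[\S5]{Dav} and \cite[\S2]{BS}. Call a path minimal if it is not equivalent to any $v\omega$. If $u$ has length $l$, then $\omega^l\sim u'u$ for a product $u'$ of broken loops. An equivalence $u\sim v\omega^{l+1}$ would, after cancelling $u$, make $v\omega u'$ equivalent to a trivial path, which is impossible. So every path is equivalent to $v\omega^k$ with $v$ minimal. By Lemma \ref{loops} and cancellation, the endpoints determine $v$ up to $\sim$, and the path determines $k$. Choose minimal paths $u_j$ from a fixed tile to each $j$, and define $D(a)\geq0$ by $u_{t(a)}a\sim u_{h(a)}\omega^{D(a)}$. These integers sum to $1$ around each face.
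\end{proof}

\section{Torus actions and covering spaces}
A \emph{signed complex} is a locally finite 2-complex $K$ with a base vertex $*$ and oriented edges, whose faces are attached along oriented cycles and carry signs. It determines a quiver with potential. Let $\ww$ be a finitely supported dimension vector, and put
\[
|\ww|=\sum_jw_j,\qquad \langle\ww,\ww\rangle=\sum_jw_j^2-\sum_aw_{t(a)}w_{h(a)}.
\]
Let $\N(K,\ww)$ be the moduli space of $\ww$-dimensional representations of the quiver with a generating vector at $*$. It is smooth, of dimension $w_*-\langle\ww,\ww\rangle$ if nonempty. The trace of the potential is a function $f$ on it. The critical scheme $\M(K,\ww)$ of $f$ is the fine moduli space of those representations that satisfy the F-terms; see \cite{Sz}.

These spaces depend only on the full subcomplex on the support of $\ww$. For $\ww\neq0$ they are empty unless that subcomplex is connected and contains $*$. This makes all the sums below finite.

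For $x\in\M(K,\ww)$, let $\mu_f(x)$ be $1$ minus the Euler characteristic of the Milnor fibre of $f-f(x)$ at $x$. By \cite[\S1.2]{Beh}, the Behrend function of $\M(K,\ww)$ is $\nu=(-1)^{\dim\N}\mu_f$, and it equals $(-1)^d$ at a smooth point of dimension $d$. We work with the weighted Euler characteristic
\[
\dt(K,\ww)=\chi(\M(K,\ww),\mu_f).
\]
Take a tile $i$ as the base vertex of $M_g$, and a lift $i_0$ as that of $\tilde M_g$. Then $\M_{\vv,i}=\M(M_g,\vv)$ is the moduli space of $i$-cyclic $A_F$-modules, and its Donaldson--Thomas invariant is
\begin{equation}\label{sign}
\DT_{\vv,i}=\chi(\M_{\vv,i},\nu)=(-1)^{v_i+\langle\vv,\vv\rangle}\,\dt(M_g,\vv).
\end{equation}

A cellular cocycle $c\in Z^1(K,\Z)$ defines a cover $K_c\to K$. It has vertices $(j,m)$ for $m\in\Z$, arrows $(t(a),m)\to(h(a),m+c(a))$, and base vertex $(*,0)$. For any covering, we write $\ww'\mapsto\ww$ if summing $\ww'$ over the fibres gives $\ww$.

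\begin{lem}\label{step}
Let $z\in\Cp^*$ act by multiplying each arrow $a$ by $z^{c(a)}$. The fixed scheme of $\M(K,\ww)$ is the disjoint union of the $\M(K_c,\ww')$ with $\ww'\mapsto\ww$, and
\[
\dt(K,\ww)=\sum_{\ww'\mapsto\ww}\dt(K_c,\ww').
\]
\end{lem}
\begin{proof}
The action lifts to the tautological representation on $\N=\N(K,\ww)$, fixing the generating vector. Over the smooth fixed locus $\N^{\Cp^*}$ this representation splits into weight bundles, and $a$ shifts weights by $c(a)$. Conversely, any representation graded in this way is fixed. Hence $\N^{\Cp^*}=\coprod\N(K_c,\ww')$, as in \cite[\S2]{MR}.

As $c$ is a cocycle, $f$ is invariant. Its restriction $f'$ to $\N^{\Cp^*}$ is the trace of the potential of $K_c$. Along the fixed locus $df$ vanishes on directions of nonzero weight, so the fixed scheme of $\M(K,\ww)$ is the critical scheme of $f'$.

The function $\mu_f$ is invariant and constructible, so only fixed points contribute to $\dt(K,\ww)$. At such a point $x$, linearise the action of $S^1\subset\Cp^*$ and form the Milnor fibre of $f$ in a small invariant ball. The circle acts on this fibre, with fixed set the Milnor fibre of $f'$. The two have the same Euler characteristic, so $\mu_f(x)=\mu_{f'}(x)$. This is the Milnor fibre argument indicated in \cite{LQ}.
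\end{proof}

\begin{thm}\label{cover}
For every brane tiling,
\[
\dt(M_g,\vv)=\sum_{\tilde\ww\mapsto\vv}\dt(\tilde M_g,\tilde\ww).
\]
The same identity holds for the unweighted Euler characteristics of the moduli spaces.
\end{thm}
\begin{proof}
We prove the identity with $(M_g,\vv)$ replaced by $(X,\ww)$, where $X$ is any connected based cover of $M_g$. Let $K\subset X$ be the full subcomplex on the support of $\ww$. We use lexicographic induction on the pair
\[
\bigl(|\ww|-\#\{\text{vertices of }K\},\ \#\{\text{arrows of }K\}\bigr).
\]
The case $\ww=0$ is trivial. Otherwise both sides vanish unless $K$ is connected and contains $*$, so assume that it is and does.

Let $X'\to X$ be the cover corresponding to the image of $\pi_1(K)$ in $\pi_1(X)$. The component of the preimage of $K$ through the base vertex maps isomorphically to $K$. Any $\tilde\ww$ that contributes has connected support containing $i_0$, and so lies over this component. Replacing $X$ by $X'$, and $K$ by this component, therefore changes neither side. So we may assume that $\pi_1(K)\to\pi_1(X)$ is onto.

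If $X$ is simply connected we are done. If not, $\pi_1(X)$ is a nontrivial free group or the group of a closed orientable surface, and so it surjects onto $\Z$. Let $c$ be a cocycle representing a surjection. Then $X_c$ is a connected cover of $M_g$, and $c$ is not a coboundary on $K$.

Let $\ww'\mapsto\ww$ be a dimension vector on $X_c$, with supporting subcomplex $K'$. Either $K'$ has more vertices than $K$, or $K'\to K$ is bijective on vertices. In the second case it is injective on arrows, and it is not surjective on them, since $c$ would then be a coboundary on $K$. So the inductive hypothesis applies to each $(X_c,\ww')$, and Lemma \ref{step} finishes the proof. Passing to a fixed locus also preserves the unweighted Euler characteristic, which gives the last statement.
\end{proof}

\section{Dimer configurations and height functions}
In this section $F$ is any tiling for which $\tilde\Gamma$ has a dimer configuration.

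\begin{defn}
A \emph{height function} over a dimer configuration $D$ is a finitely supported function $\ww$ from the tiles of $\tilde F$ to $\Z_{\geq0}$ such that
\[
D_\ww(a):=D(a)+w_{t(a)}-w_{h(a)}\geq0
\]
for every arrow $a$. We write $N_D(\vv)$ for the number of height functions $\ww$ over $D$ with $\ww\mapsto\vv$.
\end{defn}

The numbers $D_\ww(a)$ sum to $1$ around each face, so $D_\ww$ is a dimer configuration differing from $D$ in finitely many edges. If $F$ is consistent, $g\geq1$ and $D=D_{i_0}$, each such configuration arises exactly once \cite[Theorem 5.7]{Dav}. On the sphere every configuration arises, and determines $\ww$ up to a constant.

Put $\epsilon(\ww)=1$ if $\ww$ is a height function over $D_{i_0}$, and $\epsilon(\ww)=0$ otherwise. Let $\M^0_\ww\subset\M(\tilde M_g,\ww)$ be the closed subscheme on which weakly equivalent paths act equally.

\begin{prop}\label{affine}
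If $\epsilon(\ww)=0$ then $\M^0_\ww$ is empty. If $\epsilon(\ww)=1$ then $\M^0_\ww\cong\mathbb{A}^m$ as a scheme, where $m$ is the minimum of $\ww$ over all tiles of $\tilde F$.
\end{prop}
\begin{proof}
Write $D=D_{i_0}$, and let $R$ be a nonzero commutative $\Cp$-algebra. A path $u$ from $i_0$ to $j$ is weakly equivalent to $v_j\omega^{D(u)}$. So the $R$-points of $\M^0_\ww$ are the quotients of the representation
\[
\bigoplus_jR[\omega]\,v_j,\qquad v_{t(a)}\cdot a=\omega^{D(a)}v_{h(a)},
\]
that are locally free of rank $w_j$ at each $j$. An ideal of $R[\omega]$ with such a quotient is generated by a unique monic polynomial $f_j$ of degree $w_j$. These ideals form a subrepresentation if and only if
\[
f_{h(a)}\ \text{ divides }\ \omega^{D(a)}f_{t(a)}\qquad\text{for all }a.
\]
Comparing degrees gives $\epsilon(\ww)=1$. If $a\notin D_\ww$, the two polynomials have the same degree, and so are equal. Thus $\omega^{-w_j}f_j$ takes the same value at both ends of $a$. The arrows outside $D_\ww$ connect $\tilde Q$, since an arrow of $D_\ww$ can be bypassed along a broken loop. Hence
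\[
f_j=\omega^{w_j}(1+c_1\omega^{-1}+\cdots+c_m\omega^{-m})
\]
for elements $c_1,\ldots,c_m\in R$ independent of $j$. Conversely, if $\epsilon(\ww)=1$ then every choice of these elements satisfies the divisibility conditions.
\end{proof}

\begin{lem}\label{parity}
Let $K\subset\tilde M_g$ be a subcomplex, and let $Y$ be a connected component of $\M(K,\ww)$ that is isomorphic, as a scheme, to an affine space. Then $\mu_f=1$ on $Y$.
\end{lem}
\begin{proof}
Since $Y$ is smooth, $\mu_f=(-1)^{\dim\N-\dim Y}$ on $Y$, and the exponent is the rank of the Hessian of $f$ at any point of $Y$. Let $\Cp^*$ rescale the arrows of a dimer configuration. Then $f$ has weight one, so the action preserves $Y$. It has a fixed point there because $\chi(Y)=1$. At that point the Hessian only pairs tangent vectors of even weight with tangent vectors of odd weight, so its rank is even.
\end{proof}

\begin{cor}\label{good}
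If the support of $\ww$ contains $S(p)$ for no ambiguous path $p$, then $\dt(\tilde M_g,\ww)=\chi(\M(\tilde M_g,\ww))=\epsilon(\ww)$.
\end{cor}
\begin{proof}
Each ambiguous path is equivalent to one that visits a tile outside the support, and so acts by zero on every family. Hence shortest paths with the same endpoints act equally, and $\M(\tilde M_g,\ww)=\M^0_\ww$ by Lemma \ref{generate}. Now apply Proposition \ref{affine} and Lemma \ref{parity}.
\end{proof}

\section{Donaldson--Thomas invariants}
\begin{thm}\label{main}
Let $F$ be a brane tiling on $M_g$, for any $g\geq0$.
\begin{enumerate}
\item Suppose $F$ is locally consistent, for example consistent. Then for every tile $i$, with lift $i_0$, and every $\vv$,
\[
\DT_{\vv,i}=(-1)^{v_i+\langle\vv,\vv\rangle}N_{D_{i_0}}(\vv),\qquad
\chi(\M_{\vv,i})=N_{D_{i_0}}(\vv).
\]
\item Suppose $F$ is not locally consistent. Then there is a tile $i$ such that no dimer configuration $D$ for $\tilde\Gamma$ satisfies (\ref{formula}) for all $\vv$.
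\end{enumerate}
\end{thm}

\begin{proof}[Proof of part 1]
Corollary \ref{good} applies to every $\ww$. Sum over $\ww\mapsto\vv$, and use Theorem \ref{cover} and (\ref{sign}).
\end{proof}

The same argument proves the formula for $|\vv|<n(F)$ whenever $\tilde\Gamma$ has a dimer configuration. For part 2 we show that it fails in dimension exactly $n(F)$. In the next two statements we assume that $1<n(F)<\infty$, so that no closed path of positive length avoids a dimer configuration.

\begin{lem}\label{sweep}
Let $p$ be ambiguous with $|S(p)|=n(F)$, and let $E$ be the set of arrows occurring in paths equivalent to $p$.
\begin{enumerate}
\item Two paths in $E$ from $t(p)$ to the same tile are equivalent. Every path in $E$ is a subpath of a path equivalent to $p$.
\item Let $K\subset\tilde M_g$ be a subcomplex with vertex set $S(p)$ that contains $E$ and has $H^1(K,\Z)=0$. Then every arrow of $K$ outside $E$ lies in $D_{t(p)}$ and has both its broken loops in $E$.
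\item Some tile of $\tilde F$ lies outside $S(p)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The set $E$ is disjoint from $D_{t(p)}$, and so contains no oriented cycle. Call an initial segment of a path equivalent to $p$ a prefix. A path equivalent to a prefix is again a prefix, and a prefix ending at $h(p)$ is equivalent to $p$. A prefix $u$ ending elsewhere is shortest and has $S(u)\subset S(p)\setminus\{h(p)\}$, so it is not ambiguous. Hence prefixes with the same endpoint are equivalent.

It follows that a prefix followed by an arrow of $E$ is a prefix. By induction, all paths in $E$ from $t(p)$ are prefixes, and both claims follow. In particular, if one broken loop of an arrow lies in $E$, then so does the other.

(2) Let $\Lambda\subset\tilde\Gamma$ be the finite graph formed by the edges dual to the arrows of $K$ outside $E$. Since $E$ connects all the vertices of $K$ and $H^1(K,\Z)=0$, a cocycle on $K$ that vanishes on $E$ is zero. Alternating signs along a cycle of the bipartite graph $\Lambda$ would give a nonzero cocycle of this kind. So would alternating signs along a simple path in $\Lambda$ joining two vertices whose faces are not in $K$.

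Each component of $\Lambda$ is therefore a tree with a leaf whose face is in $K$. This face has exactly one arrow $a$ outside $E$, which must be its arrow in $D_{t(p)}$. One broken loop of $a$ lies in $E$, hence both do, and the component consists of the single edge dual to $a$.

(3) Otherwise $\tilde M_g$ is the sphere, and (2) applies with $K=\tilde M_g$. Every arrow outside $D_{t(p)}$ then lies in $E$, and by (1) the path $p$ has no rival.
\end{proof}

For such a $p$, let $V_p$ be the representation that is one-dimensional at each tile of $S(p)$ and zero elsewhere, with the arrows of $E$ acting by $1$ and all other arrows by $0$. It is generated at $t(p)$. By Lemma \ref{sweep}(1) it satisfies the F-terms, and every rival of $p$ acts on it by zero. The same lemma shows that $V_p$ is the only module with its dimension vector whose set of nonzero arrows is $E$.

\begin{prop}\label{excess}
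If $|\ww|=n(F)$ then $\dt(\tilde M_g,\ww)\geq\epsilon(\ww)$. The inequality is strict if the support of $\ww$ is $S(p_0)$ for an ambiguous path $p_0$ starting at $i_0$.
\end{prop}
\begin{proof}
By Corollary \ref{good} we may assume that the support $X$ of $\ww$ contains $S(p)$ for some ambiguous $p$. For any such $p$ we have $X=S(p)$, and $\ww$ is the indicator function of $X$. By Lemma \ref{sweep}(3) and Proposition \ref{affine}, $\M^0_\ww$ is empty or a reduced point.

Apply Lemma \ref{step} to the full subcomplex on $X$, using a cocycle that is not a coboundary, if there is one. Since $\ww$ takes only the values $0$ and $1$, each resulting supporting complex maps isomorphically to a subcomplex with the same vertices and fewer arrows. Repeating this, we reach subcomplexes $K_s$ with vertex set $X$ and $H^1(K_s,\Z)=0$. The schemes $\M(K_s,\ww)$ are disjoint closed subschemes of $\M(\tilde M_g,\ww)$, and
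\begin{equation}\label{thin}
\dt(\tilde M_g,\ww)=\sum_s\dt(K_s,\ww).
\end{equation}

We claim that each $\M(K_s,\ww)$ is finite and reduced. Let $V$ be a point of it over a local ring $R$. After choosing bases, paths act by elements of $R$. If all ambiguous paths act by zero, then $V$ lies in $\M^0_\ww$ by Lemma \ref{generate}.

Suppose instead that an ambiguous path $p$ acts by a nonzero element. Then $S(p)=X$, and its set of arrows $E$ lies in $K_s$. As $V$ is cyclic and $R$ is local, every tile of $X$ is reached from $i_0$ along arrows that are units. Now $\omega$ vanishes at a tile of $X$ that has a neighbour outside $X$, and it is constant along units. So $\omega=0$ throughout $X$.

Let $a$ be an arrow of $K_s$ outside $E$. By Lemma \ref{sweep}, $\omega_a^{br}$ divides $p$ in $R$. Since $a\,\omega_a^{br}=0$, we get $ap=0$, and $a$ is not a unit. Hence all the units lie in $E$. No arrow of $E$ ends at $t(p)$, so $t(p)=i_0$. A path of units from $i_0$ to $h(p)$ is equivalent to $p$, so $p$ is a unit. It follows that the arrows in $E$ are units and all the others vanish. Lemma \ref{sweep}(1) now gives $V\cong V_p\otimes R$. In both cases the family is constant, which proves the claim.

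By Lemma \ref{parity}, the right side of (\ref{thin}) is the number of points in $\coprod\M(K_s,\ww)$. Call these points \emph{survivors}. Our torus actions preserve the set of nonzero arrows, so any point determined by that set survives. In particular $V_p$ survives whenever $p$ is ambiguous, $S(p)=X$ and $t(p)=i_0$. This proves the proposition if $\epsilon(\ww)=0$.

Suppose that $\epsilon(\ww)=1$, and let $C$ be the point of $\M^0_\ww$. If all ambiguous paths vanish on $C$, then by Lemma \ref{generate} it is determined by its nonzero arrows. So it survives, and it differs from every $V_p$, as required.

Otherwise an ambiguous path $p$ is nonzero on $C$, and hence so is a rival $p'$. Thus $S(p)=S(p')=X$. The arrows of $D_{i_0}$ vanish on $C$, by the proof of Proposition \ref{affine}. They include all arrows into $i_0$, as no cycle avoids $D_{i_0}$. Since $i_0\in S(p)$, this forces $t(p)=i_0$. So $V_p$ and $V_{p'}$ are distinct survivors, and $\dt(\tilde M_g,\ww)\geq2$.
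\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
If $\tilde\Gamma$ has no dimer configuration there is nothing to prove, so assume that it has one and that $n(F)<\infty$. Call a tile a \emph{source} of $D$ if all the arrows into it lie in $D$. If $\mathbf{e}_j$ is the unit dimension vector at $j$, then $N_D(\mathbf{e}_j)$ is the number of sources above $j$. Since $\tilde Q$ has no loops, Theorem \ref{cover} gives $\dt(M_g,\mathbf{e}_j)=\delta_{ij}$. So if $D$ satisfies (\ref{formula}) at $i$, it has exactly one source, and this source lies above $i$.

If $n(F)=1$, let $i$ be the image of a tile on a closed path of positive length that avoids a dimer configuration. This path and its translates avoid every dimer configuration. So no $D$ has a source above $i$, and we are done.

If $n(F)>1$, choose an ambiguous $p_0$ with $|S(p_0)|=n(F)$. Let $i_0=t(p_0)$, let $i$ be its image, and let $\vv$ be the image of the indicator function of $S(p_0)$. Theorem \ref{cover} and Proposition \ref{excess} give
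\[
\dt(M_g,\vv)>N_{D_{i_0}}(\vv).
\]
Suppose $D$ satisfies (\ref{formula}) at $i$. After a deck transformation, its only source is $i_0$. Let $\ww$ be a height function over $D$. Walking backwards from a tile $j$ of its support, along arrows outside $D$, we stay in the support and never repeat a tile. So we end at $i_0$, and $D(v_j)=0$.

By (\ref{vacuum}), $D_{i_0}(a)\geq D(a)$ for every arrow $a$ ending in the support of $\ww$. Other arrows impose no condition, so $\ww$ is also a height function over $D_{i_0}$. Therefore $N_D(\vv)\leq N_{D_{i_0}}(\vv)<\dt(M_g,\vv)$, contradicting (\ref{formula}).
\end{proof}

\section{Comparing the consistency conditions}
A tiling is \emph{nondegenerate} if each edge of $\Gamma$ belongs to a dimer configuration for $\Gamma$ itself.

\begin{cor}
A nondegenerate brane tiling, of any genus, is consistent if and only if at every tile $i$ some dimer configuration $D$ for $\tilde\Gamma$ satisfies (\ref{formula}) for all $\vv$.
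\end{cor}
\begin{proof}
The sum of $D(u)$ over the lifts $D$ of all dimer configurations for $\Gamma$ is invariant under $\sim$, and bounds the length of $u$. So every $S(p)$ is finite, and local consistency means that no path is ambiguous. Apply Lemma \ref{consistent} and Theorem \ref{main}.
\end{proof}

We specify examples by their potentials, gluing one polygon for each term. The tiles correspond to the orbits of the permutation that sends an arrow to the white predecessor of its black successor.

\begin{prop}
There is a tiling of the torus that is locally consistent but not consistent.
\end{prop}
\begin{proof}
Take two tiles $1$ and $2$, with loops $x$ at $1$ and $y$ at $2$, arrows $a,c\colon1\to2$ and $b,d\colon2\to1$, and
\[
W=xayb+cd-ab-xcyd.
\]
Here $\tilde\Gamma$ is the square grid with a bivalent vertex inserted in each horizontal edge. The arrows $x$ and $y$ run along alternate rows, in opposite directions. The F-terms are
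\[
a\sim xay,\quad b\sim ybx,\quad c\sim xcy,\quad d\sim ydx,\quad ayb\sim cyd,\quad bxa\sim dxc.
\]
A path containing one of $a,b,c,d$ is equivalent to paths containing arbitrarily high powers of $x$, so its class visits infinitely many tiles. The remaining paths are the powers of $x$ and $y$. Each of these is the only path with its endpoints that avoids the lift of the dimer configuration $\{b,d\}$, so none is ambiguous. Hence $n(F)=\infty$.

On the other hand, $x\cdot ay^2b\sim ayb\sim cyd\sim x\cdot cy^2d$. The class of $ay^2b$ consists of the paths $x^kay^{2+k+l}bx^l$ with $k,l\geq0$, and does not contain $cy^2d$. So cancellation fails.
\end{proof}

\section{Final remarks}
A consistent tiling of the sphere never has a 3-Calabi--Yau algebra \cite[Theorem 8.1]{Dav}, yet it obeys (\ref{formula}). Its nonempty moduli spaces are affine spaces, by Proposition \ref{affine}.

Examples in higher genus come from Bocklandt's criterion \cite{Bock}. If $g\geq1$ and all valences are at least three, it says that $F$ is consistent if and only if the two zigzag rays leaving any arrow of $\tilde Q$ never meet again. This holds whenever, in addition, all tiles have at least six sides. To see this, draw the zigzag paths on the medial graph of $\tilde\Gamma$. Assign the angle $\pi/3$ to the corners of regions containing a vertex of $\tilde\Gamma$, and $2\pi/3$ to the other corners. Zigzag paths are then straight, and every region has nonpositive curvature. By Gauss--Bonnet, a disc bounded by zigzag paths has at least three corners, whereas two rays meeting again would produce one with at most two.

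For instance, $W=x_1x_2x_3x_4x_5-x_5x_4x_3x_2x_1$ defines a consistent tiling of $M_2$ by one decagon. Its height functions of size at most five are the rooted $5$-ary trees of that size, except for the ten chains that follow a broken loop. So
\[
\sum_n\DT_nq^n=1-q+5q^2-35q^3+285q^4-2520q^5+\cdots.
\]
The modules with basis $1,x_1,x_3,z$, in which $x_1x_3=\lambda z$ and $x_3x_1=\lambda'z$, form a projective line fixed by every rescaling of the arrows. Thus the positive-dimensional fixed loci anticipated in \cite[\S8]{Dav} do occur, although they leave the formula unchanged.

One would next like to refine (\ref{formula}) by writing the virtual motive of $\M_{\vv,i}$ as a sum of powers of $\LL^{1/2}$, one for each height function. This is possible for $\Cp^3$ \cite{BBS}; see \cite{Des} for refined invariants of other tilings of the torus. In higher genus it is false. Consider
\[
W=ax_1x_2+y_1y_2b_1b_2-ay_2y_1-b_2x_2b_1x_1.
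\]
The permutation above is the cycle $(a\,b_1\,x_1\,b_2\,y_2\,x_2\,y_1)$, so this is a consistent tiling of $M_2$ by one $14$-gon. The configurations $\{a,b_k\}$ and $\{x_k,y_l\}$ show that it is nondegenerate. In dimension one there is a single height function, while
\[
f=(a-b_1b_2)(x_1x_2-y_1y_2)\quad\text{on }\N=\mathbb{A}^7.
\]
The quadric $x_1x_2=y_1y_2$ has class $\LL^3+\LL^2-\LL$. Since $f$ is quasi-homogeneous and linear in the coordinate $a-b_1b_2$, the virtual motive of \cite{BBS} is
\[
\LL^{-7/2}\bigl([f^{-1}(0)]-[f^{-1}(1)]\bigr)=\LL^{5/2}+\LL^{3/2}-\LL^{1/2}.
\]
At $\LL^{1/2}=-1$ this gives $-1$, in agreement with Theorem \ref{main}, but it is not a monomial.

\end{document}
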